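\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}

\newcommand{\Lbar}{\overline{L}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\E}{\mathrm{E}}

\title{Stable Matching: Bounding Losses by Deleting One Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Lee's model of a random matching market, an agent's utility for a partner combines the partner's public rating with a private score. Agarwal and Cole proved that, with high probability, every stable matching gives every agent, other than those with the lowest ratings, a utility at most $O((\ln n/n)^{1/3})$ below a natural benchmark. Agents can therefore safely submit short preference lists. The difficult part of their proof controls the dependence among the proposals in a run of the Deferred Acceptance algorithm.

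We give a one-page proof of their theorem, with the same constants, in which no proposals are analyzed. We delete an agent together with his partner, and compare with the woman-optimal stable matching of the remaining market. Once the partner is fixed, this matching is independent of every score involving the agent, and a union bound completes the argument.
\end{abstract}

\section{Introduction}

A graduating medical student can rank only a few of the programs in her field. How does she know that omitting the others will cost her nothing? She would know this if she could predict, before the match is run, roughly how well she will do in it.

Lee~\cite{Lee} introduced a model in which such predictions are possible. In its simplest form there are $n$ men and $n$ women, each with a random public rating, and each holding a random private score for everyone on the other side. The utility of a partner is the average of the partner's rating and one's own score for that partner. The $i$th highest rated man has as his \emph{benchmark} the utility he would get from the $i$th highest rated woman if his score for her were perfect, and likewise for the women. An agent's \emph{loss} is the shortfall from this benchmark.

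Lee showed that in large markets most agents have small losses in all stable matchings. Agarwal and Cole~\cite{AC} showed that with high probability (w.h.p.) this is true of \emph{all} agents outside a bottommost $O((\ln n/n)^{1/3})$ fraction, with losses of $O((\ln n/n)^{1/3})$. This stronger form is what justifies short lists.

Their proof follows a truncated run of the Deferred Acceptance (DA) algorithm, called the double-cut DA, and shows that a given man receives many proposals. The proposals are dependent. To handle this, they discretize the utilities, represent the possible runs as a tree, let an adversary block women along each path, and find the adversary's best strategy by an exchange argument.

We show that these steps can be omitted. We prove the following.
\begin{enumerate}
\item The loss bound of~\cite{AC} for the linear separable model, with the same loss and the same set of excluded agents (Theorem~\ref{thm:main}). The failure probability we obtain is $3n^{-2c-1}$, where $n^{-c}$ is required.
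\item Its consequence that DA can be run on the low-loss edges alone (Theorem~\ref{thm:short}). This deduction is essentially theirs, and is included for completeness.
\item The corresponding loss bounds for utilities with bounded derivatives and for general utilities (Appendix~\ref{app:general}).
\end{enumerate}
The loss bounds all come from one lemma. The only theorem its proof uses is Gale and Shapley's, that a woman-optimal stable matching exists.

\paragraph*{Other related work}
Lee's analysis finds blocking pairs among agents with high scores for each other, using bounds on bicliques in random bipartite graphs. We look for blocking pairs of the same kind. From~\cite{AC} we take the parameters $\alpha,\beta,\gamma$, the two constraints on them, and the count showing that a surplus of women must settle for lower rated men. Cole and Jangir~\cite{CJ} later extended the tree argument, which they call tree stochastic dominance, to markets with interviews. We know of no earlier proof of the loss bound that avoids it.

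The ingredients of our replacement are familiar. That a matching stays stable when a matched pair leaves is the consistency property studied by Sasaki and Toda~\cite{ST}. Gonczarowski, Heffetz and Thomas~\cite{GHT} describe an agent's options, and hence his \emph{best} stable partner, by means of the other side's optimal stable matching in the market without him. Menzel~\cite{Menzel} uses the approximate independence of an agent's options from his own tastes in large markets, and Allman et al.~\cite{AASY} compare random markets with suitably reduced ones. Our contribution is the observation that deleting the partner too, at the price of a union bound, gives exact independence and controls the agent's \emph{worst} stable partner.

\paragraph*{Roadmap}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:results} states the two parts of the main result, which are proved in Sections~\ref{sec:proof} and~\ref{sec:fewer}. Section~\ref{sec:discussion} discusses the limits of the method, and Appendix~\ref{app:general} treats more general utilities.

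\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matching and the Deferred Acceptance (DA) Algorithm}

A market has a set $M$ of men and a set $W$ of women, with $|M|=|W|=n\ge2$. Each agent has strict preferences over the other side, and prefers any partner to none. An \emph{edge} is a pair $(m,w)\in M\times W$. All edges are permitted unless we say otherwise. A \emph{matching} $\mu$ is a set of disjoint permitted edges, and $\mu(a)$ denotes the partner of agent $a$.

\begin{defn}[Stable matching]
A permitted edge \emph{blocks} $\mu$ if both of its endpoints prefer it to their outcomes in $\mu$. A matching is \emph{stable} if no permitted edge blocks it.
\end{defn}

When all edges are permitted, a stable matching leaves nobody unmatched. We need just one property of DA.

\begin{obs}[Gale and Shapley~\cite{GS}]\label{obs:GS}
For any set of permitted edges, woman-proposing DA outputs a stable matching that is \emph{woman-optimal}: no stable matching gives any woman a better outcome.
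\end{obs}

\subsection{Notation and definitions}

Each agent $a$ has a public rating $r_a$, and a private score $s_a(b)$ for each agent $b$ on the other side. All of these are independent and uniform on $[0,1]$. The edge $(m,w)$ has utility
\[
U(r_w,s_m(w))\ \text{ for $m$},\qquad V(r_m,s_w(m))\ \text{ for $w$},
\]
where $U$ and $V$ are continuous and strictly increasing in each argument. Ties among ratings or in an agent's preferences have probability zero, and we ignore them. In the \emph{linear separable model}, $U(r,s)=V(r,s)=\lambda r+(1-\lambda)s$.

The man and woman with the $i$th highest ratings on their sides are denoted $m_i$ and $w_i$. They have \emph{rank} $i$ and are \emph{aligned} with each other. We write $M[r,r')$ and $W[r,r')$ for the sets of men and women with ratings in $[r,r')$.

\begin{defn}[Loss]
An edge of utility $u$ for $m_i$ causes him a \emph{loss} of $U(r_{w_i},1)-u$. An edge of utility $u$ for $w_i$ causes her a loss of $V(r_{m_i},1)-u$.
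\end{defn}

\section{Upper Bound in the Linear Separable Model}\label{sec:results}

The first part of the main result is Theorem~3.1 of~\cite{AC}.

\begin{theorem}\label{thm:main}
Consider the linear separable model with $\lambda=1/2$. Fix $c>0$, and let
\[
\Lbar=\big(16(c+2)\ln n/n\big)^{1/3},\qquad \sigmabar=3\Lbar/2.
\]
For large enough $n$, the following holds with probability at least $1-n^{-c}$. In every stable matching, each man $m_i$ with $r_{w_i}\ge\sigmabar$ and each woman $w_i$ with $r_{m_i}\ge\sigmabar$ has a loss of at most $\Lbar$.
\end{theorem}

The second part, Theorem~3.2 of~\cite{AC}, says that the edges with larger losses can then be discarded. It holds for all $U$ and $V$.

\begin{defn}[Acceptable edges]
Suppose each agent chooses a \emph{loss threshold}, possibly infinite. An edge is \emph{retained} if the loss it causes each endpoint is at most that endpoint's threshold. The \emph{$(L,\sigma)$-acceptable} edges are those retained when the threshold is $L$ for agents whose aligned agent has rating at least $\sigma$, and is infinite for the rest.\footnote{In the corresponding definition in~\cite{AC}, an agent's own rating decides whether the threshold is infinite. Our proof of Theorem~\ref{thm:short} allows arbitrary thresholds, so it covers both conventions.}
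\end{defn}

Let $\mathcal E$ be the event that every edge of every stable matching is $(L,\sigma)$-acceptable. Theorem~\ref{thm:main} says that $\mathcal E$ occurs w.h.p.\ when $(L,\sigma)=(\Lbar,\sigmabar)$.

\begin{theorem}\label{thm:short}
Suppose $\mathcal E$ occurs, and the loss thresholds retain at least the acceptable edges. Then woman-proposing DA has the same output on the retained edges as on the full edge set.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first explain the idea. Let $m$ be a man, and let $\alpha$ be small. Consider the women rated at most $3\alpha$ below his aligned woman, or higher. They outnumber the men rated at most $\alpha$ below $m$, or higher, by about $2\alpha n$. So in any matching about $2\alpha n$ of these women, if not more, have partners rated well below $m$. If one such woman and $m$ have high scores for each other, stability forces $m$ to have a small loss. The obstacle is that the set of these women depends on the very scores we wish to examine.

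To remove the dependence, we guess $m$'s partner $y$ and delete them both. What remains of the matching is stable in the smaller market. Thus a woman who does badly in the \emph{woman-optimal} stable matching of the smaller market also does badly in the original matching. But the smaller market is unaffected by the scores involving $m$.

As in~\cite{AC}, we use parameters $\alpha,\beta,\gamma,L$ that satisfy
\begin{align}
V(r-\alpha,1)&\le V(r,1-\beta) &&\text{for all } r\in[\alpha,1],\label{eq:beta}\\
U(r,1)-U(r-3\alpha,1-\gamma)&\le L &&\text{for all } r\in[3\alpha,1].\label{eq:gamma}
\end{align}

\begin{lemma}\label{lem:key}
Let $\alpha\in(0,\frac13]$, $\beta\in(0,\frac12]$, $\gamma\in(0,1]$ and $L$ satisfy \eqref{eq:beta} and~\eqref{eq:gamma}. The probability that some stable matching causes some man $m_i$ with $r_{w_i}\ge3\alpha$ a loss greater than $L$ is at most
\[
n^3\exp(-\alpha\beta\gamma(n-1)).
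\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\alpha=\beta=\gamma=\Lbar/2$ and $L=\Lbar$, with $n$ large enough that $\alpha\le\frac13$. Then \eqref{eq:beta} and~\eqref{eq:gamma} hold with equality, $3\alpha=\sigmabar$, and $\alpha^3n=2(c+2)\ln n$. Applying Lemma~\ref{lem:key} to the men and, symmetrically, to the women bounds the failure probability by
\[
2n^3\exp(-\alpha^3(n-1))=2e^{\alpha^3}n^{-2c-1}\le 3n^{-2c-1}\le n^{-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Before any ratings are drawn, fix a man $m$ and two women $x$ and $y$, possibly equal. Let $\mathcal B$ be the event that $x$ is aligned with $m$, that $r_x\ge3\alpha$, and that some stable matching pairs $m$ with $y$ and causes him a loss greater than $L$. There are $n^3$ triples $(m,x,y)$, so it suffices to prove that $\Pr[\mathcal B]\le\exp(-\alpha p(n-1))$, where $p=\beta\gamma\le\frac12$.

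Let $\nu$ be the woman-optimal stable matching of the market with $m$ and $y$ deleted. Define
\begin{gather*}
A=\{w\in W\setminus\{y\}:\ r_w\ge r_x-3\alpha\ \text{ and }\ r_{\nu(w)}<r_m-\alpha\},\\
h=\big|M[r_m-\alpha,r_m)\big|,\qquad \ell=\big|W[r_x-3\alpha,r_x)\big|.
\end{gather*}

\begin{claim}\label{clm:count}
If $m$ and $x$ are aligned, then $|A|\ge\ell-h$.
\end{claim}
\begin{proof}
Let $i$ be their common rank. At least $i+\ell-1$ women other than $y$ have rating at least $r_x-3\alpha$. Only $i+h-1$ men other than $m$ have rating at least $r_m-\alpha$. Each of these women is in $A$ unless $\nu$ matches her to one of these men.
\end{proof}

\begin{claim}\label{clm:block}
If $\mathcal B$ occurs, then no $w\in A$ has both $s_w(m)\ge1-\beta$ and $s_m(w)\ge1-\gamma$.
\end{claim}
\begin{proof}
Let $\mu$ be a stable matching that witnesses $\mathcal B$, and suppose $w\in A$ satisfies both inequalities. Removing the edge $(m,y)$ from $\mu$ leaves a stable matching of the smaller market, because an edge blocking it would also block $\mu$. By Observation~\ref{obs:GS}, $w$ does no better in $\mu$ than in $\nu$. Since $0\le r_{\nu(w)}<r_m-\alpha$, her utility in $\mu$ is therefore at most
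\[
V(r_{\nu(w)},1)<V(r_m-\alpha,1)\le V(r_m,1-\beta)\le V(r_m,s_w(m)),
\]
using~\eqref{eq:beta}. So $w$ prefers $m$ to $\mu(w)$. By~\eqref{eq:gamma}, $m$'s utility for $w$ is
\[
U(r_w,s_m(w))\ge U(r_x-3\alpha,1-\gamma)\ge U(r_x,1)-L,
\]
which exceeds his utility in $\mu$. Thus $(m,w)$ blocks $\mu$, a contradiction.
\end{proof}

Now condition on all the ratings, and on the scores of all edges not incident on $m$. This determines $\nu$, $A$, $h$ and $\ell$, while the $2n$ scores $s_w(m)$ and $s_m(w)$ remain independent and uniform. The conditional probability of $\mathcal B$ is zero unless $x$ is aligned with $m$ and $r_x\ge3\alpha$. In that case the two claims bound it by $(1-p)^{|A|}\le(1-p)^{\ell-h}$. Averaging, and dropping the requirement of alignment, we get
\[
\Pr[\mathcal B]\le\E\big[\mathbf 1_{\{r_x\ge3\alpha\}}\,(1-p)^{\ell-h}\big].
\]

To bound this expectation, condition only on $r_m$ and $r_x$, where $r_x\ge3\alpha$. Then $\ell$ and $h$ are independent binomial variables with $n-1$ trials, and with success probabilities $3\alpha$ and $\min\{\alpha,r_m\}$, respectively. A binomial variable $X$ with $n-1$ trials and success probability $q$ has $\E[z^X]=(1+q(z-1))^{n-1}$. Since $(1-p)^{-1}\le1+2p$,
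\[
\Pr[\mathcal B]\le(1-3\alpha p)^{n-1}(1+2\alpha p)^{n-1}\le\exp(-\alpha p(n-1)).\qedhere
\]
\end{proof}

\section{Making Fewer Proposals}\label{sec:fewer}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $\mu$ and $\mu'$ be the outputs of DA on the full edge set and on the retained edges, respectively. As $\mathcal E$ occurs, all edges of $\mu$ are retained, so $\mu$ is also stable when only retained edges are permitted. By Observation~\ref{obs:GS}, every woman does at least as well in $\mu'$ as in $\mu$. In particular, $\mu'$ matches all the women, and hence all the men.

Suppose an edge blocks $\mu'$ in the full market. It causes each of its endpoints a smaller loss than that endpoint's edge in $\mu'$ does. Those two edges are retained, so the blocking edge is retained too, contradicting the stability of $\mu'$ on the retained edges. Thus $\mu'$ is stable in the full market, and by Observation~\ref{obs:GS} every woman does at least as well in $\mu$ as in $\mu'$. Preferences are strict, so $\mu=\mu'$.
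\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

Guessing the partner costs a factor of $n$ in the failure probability. This is harmless for a bound on all agents at once, where the probability for each agent must be polynomially small anyway.

It is not harmless for two further results of~\cite{AC}. One is that a typical agent loses only $O(n^{-1/3})$, which is also an ingredient in their $\epsilon$-Bayes-Nash equilibrium. The other concerns companies with $d$ positions, where guessing all of a company's partners would cost a factor of up to $n^d$. We have not reproved these results, nor their lower bounds or their extension to unbalanced markets. It would be interesting to know whether a deletion argument can avoid the guess, and whether it can then simplify the analysis of interviews in~\cite{CJ}.

\appendix
\section{More General Models}\label{app:general}

Lemma~\ref{lem:key} does not use linearity, so the loss bounds of~\cite[Appendix~D]{AC} for other utility functions follow by choosing its parameters. The choices are adapted from that paper. We give them for the men; for the women, interchange $U$ and $V$.

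\paragraph*{The Bounded Derivatives Model}
Here $U$ and $V$ are differentiable, and there are constants $\rho,\kappa>0$ such that both $f=U$ and $f=V$ satisfy
\[
\rho\,\frac{\partial f}{\partial s}\le\frac{\partial f}{\partial r}\le\kappa .
\]
In the next theorem, $t=1$ gives the analogue of Theorem~\ref{thm:main}. Larger values of $t$ give weaker bounds for agents with ratings down to $\Theta((\ln n/n)^{1/2})$.

\begin{theorem}
Fix $c>0$, and let $\Lbar=\big(128(c+2)\kappa^3\ln n/(\rho^2n)\big)^{1/3}$ and $\sigmabar=3\Lbar/(4\kappa)$. For large enough $n$, and any $t$ with $1\le t^2\le4\kappa/(\rho\Lbar)$ and $t>0$, the following holds with probability at least $1-n^{-c}$. In every stable matching, each agent whose aligned agent has rating at least $\sigmabar/t$ has a loss of at most $\Lbar t^2$.
\end{theorem}
\begin{proof}
Let $a=\Lbar/(4\kappa)$, and set $\alpha=a/t$, $\beta=\rho a/t$, $\gamma=\rho at^2$ and $L=\Lbar t^2$. Then $3\alpha=\sigmabar/t$ and $\gamma\le1$, and for large $n$ also $\alpha\le\frac13$ and $\beta\le\frac12$. The function $u\mapsto V(r-\alpha+u,1-\rho u)$ has nonnegative derivative on $[0,\alpha]$, which gives~\eqref{eq:beta}. The left side of~\eqref{eq:gamma} is at most $3\alpha\kappa+\gamma\kappa/\rho\le4\kappa at^2=L$. Finally, $\alpha\beta\gamma n=\rho^2a^3n=2(c+2)\ln n$. By Lemma~\ref{lem:key}, the failure probability over both sides is at most $2e^{\alpha\beta\gamma}n^{-2c-1}\le3n^{-2c-1}\le n^{-c}$.
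\end{proof}

\paragraph*{The General Utilities Model}
Here $U$ and $V$ are only assumed to be continuous and strictly increasing.

\begin{theorem}
Fix $\epsilon,\sigma\in(0,1)$. With probability $1-\exp(-\Omega(n))$, in every stable matching, each agent whose aligned agent has rating at least $\sigma$ has a loss of at most $\epsilon$.
\end{theorem}
\begin{proof}
As $U$ is uniformly continuous on $[0,1]^2$, there are constants $\alpha\in(0,\sigma/3]$ and $\gamma\in(0,1]$ satisfying~\eqref{eq:gamma} with $L=\epsilon$. By compactness, $\delta=\min_{r\in[\alpha,1]}\big(V(r,1)-V(r-\alpha,1)\big)$ is positive. As $V$ is uniformly continuous, there is a constant $\beta\in(0,\frac12]$ with $V(r,1)-V(r,1-\beta)\le\delta$ for all $r$, which gives~\eqref{eq:beta}. Since $\alpha\beta\gamma$ is a positive constant, the bound in Lemma~\ref{lem:key} is $\exp(-\Omega(n))$.
\end{proof}

\begin{thebibliography}{9}

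\bibitem{AC}
I.~Agarwal and R.~Cole.
Stable matching: Choosing which proposals to make.
In \emph{ICALP 2023}, LIPIcs 261, 8:1--8:20.
Full version: arXiv:2204.04162, whose numbering we use.

\bibitem{AASY}
M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H.~Yu.
From signaling to interviews in random matching markets.
arXiv:2501.14159, 2025.

\bibitem{CJ}
R.~Cole and P.~Jangir.
Distributed interview selection for stable matching in large random markets.
arXiv:2506.19345, 2025.

\bibitem{GS}
D.~Gale and L.~S.~Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{GHT}
Y.~A.~Gonczarowski, O.~Heffetz, and C.~Thomas.
Strategyproofness-exposing descriptions of matching mechanisms.
arXiv:2209.13148, 2022.

\bibitem{Lee}
S.~Lee.
Incentive compatibility of large centralized matching markets.
\emph{Review of Economic Studies}, 84(1):444--463, 2017.

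\bibitem{Menzel}
K.~Menzel.
Large matching markets as two-sided demand systems.
\emph{Econometrica}, 83(3):897--941, 2015.

\bibitem{ST}
H.~Sasaki and M.~Toda.
Consistency and characterization of the core of two-sided matching problems.
\emph{Journal of Economic Theory}, 56(1):218--227, 1992.

\end{thebibliography}

\end{document}
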